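\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\evg}{\operatorname{ev}^{gr}}
\newcommand{\dum}{du^{\max}}
\newcommand{\lar}{\longrightarrow}
\newcommand{\qbc}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\qed}{\hbox{\rule[-2pt]{3pt}{6pt}}}
\newcommand{\pf}{\noindent{\it Proof.} }

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{On Hyperelliptic Abelian Functions of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Nakayashiki and Smirnov conjectured that the graded affine ring of an affine
hyperelliptic Jacobian is generated, over the ring $\D$ of invariant
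differential operators, by the minors of the matrix $(\wp_{ij})$.
Nakayashiki proved this for genus $3$ by an analysis of the singular point of
the theta divisor. A short elementary proof, valid for every genus, is given.
The minimal $\D$-free resolution and the linear basis for genus $3$ follow.
\end{abstract}

\section{Introduction}
Let $X$ be a hyperelliptic curve of genus $g$ and let $A$ be the ring of
meromorphic functions on its Jacobian $J(X)$ which are regular outside the
theta divisor $\Theta$. The invariant vector fields
$\partial_1,\dots,\partial_g$ make $A$ a module over
$\D=\C[\partial_1,\dots,\partial_g]$. The same is true of the graded ring
$\gr A$ associated with the KP-filtration. Our aim is to prove, by a short
argument, that $1$ and the minors of the matrix $(\wp_{ij})$ of Klein's
$\wp$-functions generate the $\D$-module $\gr A$.

This is the conjecture of Nakayashiki and Smirnov \cite{NS}, in the form given
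to it in \cite{N2}. It is obvious for $g=1$, and for $g=2$ it follows from the
work of Cho and Nakayashiki \cite{CN} on non-singular theta divisors. The case
$g=3$ is the main theorem of \cite{N2}. The proof there passes to the
filtration by the order of poles. It uses the cohomology of residue sheaves at
the singular point of $\Theta$, Baker's addition formula, explicit expansions
of the sigma function, the cohomology of $J(X)\backslash\Theta$ and the
character of $\gr A$. We know of no other proof for $g=3$ and of no proof for
$g\geq4$.

The present proof needs none of these tools and does not depend on $g$. It
starts from the classical fact that $A$ is generated as a ring by
$b_{2j}=-\wp_{1j}$ and $a_{2j+1}=\wp_{11j}$, and it has two steps.

The first step removes the $a$'s modulo total derivatives. Lift $\partial_l$ to
a derivation $D_l$ of the polynomial ring in the $a$'s and $b$'s and put
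\[
S=-\sum_{l=1}^g D_l\circ\frac{\partial}{\partial a_{2l+1}}.
\]
The values of $S$ are total derivatives, and $S$ is locally nilpotent. Because
$\partial_l\wp_{11}=\wp_{11l}$, the commutator of $S$ with the multiplication
by $b_2$ is the Euler operator in the $a$'s. Hence $S$ can be inverted, up to
terms with fewer $a$'s, wherever an $a$ is present. This is the new point of
the paper.

The second step treats polynomials in the $b$'s. A Schur function times the
volume form is a product of closed one-forms, and each factor is a combination
of the $du_i$ and $d\zeta_j$ modulo exact forms. The ideas here are known. The
one-forms and their products occur in \cite{NS}. Their relation with $d\zeta_j$
is a version of the classical formula for $\zeta_j$ in terms of integrals of
the second kind \cite[Theorem 3.1]{BEL2}. For the KdV hierarchy, Nakayashiki
\cite[Section 6]{N3} used the same passage to show that the analogue of the
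conjecture is equivalent to a conjecture of Babelon, Bernard and Smirnov
\cite{BBS}. The statement proved in our first step is the finite genus
counterpart of the latter conjecture. We give complete proofs of both steps.

In section 2 we recall the algebraic model of $J(X)\backslash\Theta$ and
compute the action of the vector fields. The main theorem is stated in
section 3. The two steps occupy sections 4 and 5, and they are put together in
section 6. The free resolution and the linear basis are deduced in section 7.
Section 8 contains some remarks.

\section{Affine Jacobian}
Let $g\geq1$ and let $X$ be the compact Riemann surface of
\[
y^2=f(x),\qquad f(x)=\sum_{i=0}^{2g+1}\lambda_ix^i,\qquad \lambda_{2g+1}=4,
\]
where the roots of $f$ are distinct. The differentials $x^{g-i}dx/y$,
$1\leq i\leq g$, define linear coordinates $u_1,\dots,u_g$ on $J(X)$. Let
$\sigma(u)$ be Klein's sigma function \cite{BEL1}. It is a Riemann theta
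function multiplied by the exponential of a quadratic form, and its zero
divisor $\Theta$ is reduced and irreducible. Put
\[
\partial_i=\frac{\partial}{\partial u_i},\qquad
\zeta_i=\partial_i\log\sigma,\qquad
\zeta_{ij}=-\wp_{ij}=\partial_i\partial_j\log\sigma,\qquad
\wp_{ijk}=\partial_k\wp_{ij}.
\]
The $\zeta_{ij}$ belong to the affine ring $A$ of $J(X)\backslash\Theta$.

Consider triples of polynomials
\[
a(x)=\sum_{i=1}^ga_{2i+1}x^{g-i},\quad
b(x)=x^g+\sum_{i=1}^gb_{2i}x^{g-i},\quad
c(x)=4x^{g+1}+\sum_{i=1}^{g+1}c_{2i}x^{g+1-i}
\]
subject to
\begin{equation}
a(x)^2+b(x)c(x)=f(x).
\label{det}
\end{equation}
We rely on the following classical solution of Jacobi's inversion problem. For
(ii) see also \cite[Theorem 2.2]{BEL2}, where the $u_i$ are numbered in the
opposite order.

\begin{theorem}\label{jacobi}{\rm \cite{M,BEL1}}
(i) The solutions of (\ref{det}) form an affine variety isomorphic to
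$J(X)\backslash\Theta$. If $b(x)=\prod_{k=1}^g(x-x_k)$ and $y_k=a(x_k)$, the
corresponding point is given by
$u_i=\sum_k\int_\infty^{(x_k,y_k)}x^{g-i}dx/y$.

\noindent
(ii) As functions on $J(X)\backslash\Theta$ we have $b_{2j}=-\wp_{1j}$ and
$a_{2j+1}=\wp_{11j}$.
\end{theorem}

Identities in $A$ may be checked on the dense open set $U$ where the $x_k$ are
distinct and no $y_k$ vanishes. On $U$ the $x_k$ are local coordinates and
\begin{equation}
du_i=\sum_{k=1}^g\frac{x_k^{g-i}dx_k}{y_k}.
\label{du}
\end{equation}

Give $a_i$, $b_i$ and $c_i$ the degree $i$. The KP-filtration $\{A_n\}$ is
defined by letting $A_n$ be the span of the monomials in these elements of
degree at most $n$. We write $\gr A=\oplus_{n\geq0}\gr_nA$, where
$\gr_nA=A_n/A_{n-1}$. This ring is denoted by $\gr^{KP}A$ in \cite{N2}. To read
off degrees from generating functions we give $x$ (and $z$ below) the degree
$2$. Then $a(x)$, $b(x)$, $c(x)$ are homogeneous of degrees $2g+1$, $2g$,
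$2g+2$.

Let
\[
R=\C[a_3,\dots,a_{2g+1},b_2,\dots,b_{2g}]\ \supset\ B=\C[b_2,\dots,b_{2g}]
\]
be the graded polynomial rings in independent variables with these names, and
let $\pi:R\to A$ be the natural map. The total degree of an element of $R$ in
$a_3,\dots,a_{2g+1}$ alone is called its {\it $a$-degree}.

By (\ref{det}), $c(x)$ is the quotient in the division of $f(x)-a(x)^2$ by the
monic polynomial $b(x)$. Thus $c_{2i}$ is represented by an element of $R$ of
degree at most $2i$ and of $a$-degree at most $2$. In particular $A_n$ is the
image of the polynomials in $R$ of degree at most $n$, and $\pi$ induces a
surjection of graded rings
\[
\bar\pi:R\lar\gr A.
\]

The next formulas are essentially those of Mumford \cite{M}. A prime denotes
the derivative in $x$.

\begin{lemma}\label{flows}
With $\kappa=c_2-4b_2$ we have
\begin{align}
\sum_{l=1}^gz^{g-l}\partial_lb(x)&=\frac{a(x)b(z)-a(z)b(x)}{x-z},
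\label{db}\\
2\,\partial_1a(x)&=c(x)-(4x+\kappa)b(x).
\label{da}
\end{align}
In particular $\partial_1b(x)=-a(x)$ and $\partial_lb_2=-a_{2l+1}$.
\end{lemma}

\pf
We work on $U$. The vector field $\sum_lz^{g-l}\partial_l$ is characterized by
its values $z^{g-i}$ on the $du_i$. By (\ref{du}) and Lagrange interpolation it
therefore sends $x_k$ to $y_kb(z)/\bigl((z-x_k)b'(x_k)\bigr)$. So both sides of
(\ref{db}) equal $y_kb(z)/(x_k-z)$ at $x=x_k$. Since both have degree less than
$g$ in $x$, they coincide. The coefficients of $z^{g-1}$ and of $x^{g-1}$ give
the last assertion.

Applying $\partial_1$ to (\ref{det}) we get
$a\,(2\partial_1a-c)=-b\,\partial_1c$. As $a(x_k)\neq0$, the polynomial $b$
divides $c-2\partial_1a$. The coefficients of $x^{g+1}$ and $x^g$ show that the
quotient is $4x+\kappa$.
\qed

\begin{lemma}\label{lift}
We have $\partial_lA_n\subset A_{n+2l-1}$, so that $\gr A$ is a graded
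$\D$-module with $\deg\partial_l=2l-1$. There are derivations $D_1,\dots,D_g$
of $R$ such that

\noindent
(i) $D_l$ is homogeneous of degree $2l-1$ and
$\bar\pi D_l=\partial_l\bar\pi$,

\noindent
(ii) $D_l$ raises the $a$-degree by at most one,

\noindent
(iii) $D_lb_2=-a_{2l+1}$.
\end{lemma}

\pf
Define derivations $\tilde D_l$ of $R$ as follows. Take $\tilde D_lb_{2k}$ from
(\ref{db}). It has degree $2k+2l-1$ and is linear in the $a$'s. Take
$\tilde D_1a_{2k+1}$ from (\ref{da}), with the $c_{2i}$ represented as above.
It has degree at most $2k+2$ and $a$-degree at most $2$. So $\tilde D_1$ raises
both the degree and the $a$-degree by at most one. For $l\geq2$ put
$\tilde D_la_{2k+1}=-\tilde D_1\tilde D_lb_{2k}$. This represents
$\partial_la_{2k+1}=-\partial_l\partial_1b_{2k}$, and it has degree at most
$2k+2l$ and $a$-degree at most $2$.

Thus $\pi\tilde D_l=\partial_l\pi$, and $\tilde D_l$ raises the degree by at
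most $2l-1$ and satisfies (ii) and (iii). Let $D_l$ be its homogeneous
component of degree $2l-1$.
\qed

\section{Abelian Functions as a $\D$-module}
In this section we state the main theorem, in the notation of \cite{N2}.

Let $T^\ast=\oplus_i\C\,du_i$ with $\deg du_i=-(2i-1)$, and put
$\dum=du_1\wedge\cdots\wedge du_g$. The de Rham complex
$C^k=A\otimes\wedge^kT^\ast$ is filtered by
\[
C^k_n=\sum_{|J|=k}A_{n-\deg du_J}\,du_J,\qquad
du_J=du_{j_1}\wedge\cdots\wedge du_{j_k}.
\]
The filtration is compatible with the exterior product and, by
Lemma \ref{lift}, it is preserved by $d$. Hence
$\gr C=\gr A\otimes\wedge^\bullet T^\ast$ is a differential graded algebra with
$d=\sum_ldu_l\wedge\partial_l$. The exact elements of $\gr C^g$ form the space
$\bigl(\sum_l\partial_l\gr A\bigr)\dum$.

The closed form $d\zeta_i=\sum_j\zeta_{ij}du_j$ satisfies
\begin{equation}
d\zeta_i\in C^1_{2i-1},\qquad\hbox{that is,}\qquad
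\zeta_{ij}\in A_{(2i-1)+(2j-1)}.
\label{zdeg}
\end{equation}
This known fact will be proved again in section 5, which does not use it. For
$I=(i_1,\dots,i_r)$ and $K=(k_1,\dots,k_r)$ it gives
\begin{equation}
(I;K):=\det(\zeta_{i_sk_t})_{1\leq s,t\leq r}\in A_{n(I,K)},\qquad
n(I,K)=2\sum_{s=1}^r(i_s+k_s-1).
\label{minor}
\end{equation}
The empty minor is $1$.

Let $V$ have the basis $\epsilon_i,\mu_i$ $(1\leq i\leq g)$ with
$\deg\mu_i=-\deg\epsilon_i=2i-1$, and set
\[
\omega=\sum_{i=1}^g\epsilon_i\wedge\mu_i,\qquad
W^k=\wedge^kV\big/\bigl(\omega\wedge\wedge^{k-2}V\bigr).
\]
The symmetry of $\zeta_{ij}$ means $\sum_idu_i\wedge d\zeta_i=0$. So there is a
$\D$-linear map
\[
\ev:\D\otimes W^g\lar C^g=A\,\dum,\qquad
1\otimes(\mu_I\wedge\epsilon_J)\mapsto d\zeta_I\wedge du_J=\pm(I;J^c)\,\dum,
\]
where $|I|+|J|=g$ and $J^c$ is the complement of $J$. By (\ref{zdeg}) it
respects the filtrations and induces a graded map
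\[
\evg:\D\otimes W^g\lar\gr C^g=\gr A\,\dum.
\]

\begin{theorem}\label{main}
For every $g\geq1$ the map $\evg$ is surjective. Equivalently, the $\D$-module
$\gr A$ is generated by $1$ and the classes of the minors $(I;K)$ in
$\gr_{n(I,K)}A$.
\end{theorem}

This is Conjecture 1 of \cite{N2}, whose case $g=3$ is the main theorem of that
paper.

\section{Elimination of Odd Generators}
In this section we show that, modulo total derivatives, every element of
$\gr A$ is a polynomial in the $b$'s.

\begin{prop}\label{elim}
$\displaystyle\gr A=\bar\pi(B)+\sum_{l=1}^g\partial_l\gr A$.
\end{prop}

\pf
Consider the linear operators
\[
S=-\sum_{l=1}^gD_l\circ\frac{\partial}{\partial a_{2l+1}},\qquad
N=\sum_{l=1}^ga_{2l+1}\frac{\partial}{\partial a_{2l+1}}
\]
on $R$. Let $R^{(k)}$ be the space of polynomials of $a$-degree at most $k$, so
that $R^{(0)}=B$. By Lemma \ref{lift} (i), (ii) the operator $S$ lowers the
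degree by $2$ and preserves each $R^{(k)}$. By Lemma \ref{lift} (iii) and the
Leibniz rule,
\begin{equation}
S(b_2^{n+1}G)=b_2^{n+1}SG+(n+1)\,b_2^nNG\qquad(G\in R,\ n\geq0).
\label{comm}
\end{equation}

Let $k\geq1$. For $G\in R^{(k)}$ we have $NG-kG\in R^{(k-1)}$, and (\ref{comm})
becomes
\[
b_2^nG\equiv-\frac{1}{(n+1)k}\,b_2^{n+1}SG\qquad\bmod\ SR+R^{(k-1)}.
\]
Given $F\in R^{(k)}$, apply this successively to $G=F,SF,S^2F,\dots$ with
$n=0,1,2,\dots$. The result is
\[
F\equiv\frac{(-1)^n}{n!\,k^n}\,b_2^nS^nF\qquad\bmod\ SR+R^{(k-1)}
\]
for all $n$. Since $S$ lowers the degree, $S^nF=0$ for large $n$. Thus
$R^{(k)}\subset SR+R^{(k-1)}$, and $R=SR+B$ by induction on $k$. Finally
$\bar\pi(SR)\subset\sum_l\partial_l\gr A$ by Lemma \ref{lift} (i).
\qed

\section{Closed One-Forms}
In this section we express the polynomials in the $b$'s by closed one-forms and
compare these forms with the $d\zeta_j$.

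For $m\geq0$ let $\sum_{l=1}^gr_{ml}x^{g-l}$ be the remainder of $x^m$ modulo
$b(x)$. Then $r_{ml}\in B$ is homogeneous of degree $2(m-g+l)$ and
\begin{equation}
x_k^m=\sum_{l=1}^gr_{ml}x_k^{g-l}.
\label{rem}
\end{equation}
Put
\[
\nu_m=\sum_{l=1}^g\pi(r_{ml})\,du_l\in C^1_{2(m-g)+1},
\]
and let $\bar\nu_m$ be its class in $\gr_{2(m-g)+1}C^1$. By (\ref{du}) and
(\ref{rem}) we have $\nu_m=\sum_kx_k^mdx_k/y_k$ on $U$, so $\nu_m$ is closed.
Note that $\nu_{g-i}=du_i$ for $1\leq i\leq g$.

\begin{lemma}\label{schur}
The products $\bar\nu_{m_1}\wedge\cdots\wedge\bar\nu_{m_g}$ span
$\bar\pi(B)\,\dum$.
\end{lemma}

\pf
Such a product is $\bar\pi\bigl(\det(r_{m_il})\bigr)\dum$. Identify $B$ with
the ring of symmetric polynomials in $x_1,\dots,x_g$. By (\ref{rem}),
$\det(r_{m_il})=\det(x_k^{m_i})/\det(x_k^{g-l})$. For $m_1>\cdots>m_g\geq0$
these are the Schur polynomials, which form a basis of $B$.
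\qed

\begin{lemma}\label{const}
If $F\in A$ and $\partial_1F=0$, then $F$ is a constant.
\end{lemma}

\pf
The function $\partial_1\sigma$ does not vanish identically on $\Theta$.
Otherwise $\zeta_1$ would be entire, and
$b_2=\partial_1\zeta_1=-(x_1+\cdots+x_g)$ would be holomorphic on $J(X)$, hence
constant. A non-constant $F\in A$ has a pole of some order $n\geq1$ along the
irreducible divisor $\Theta$. Then $\partial_1F$ has a pole of order $n+1$
there.
\qed
\vskip3mm

From now on we set $\zeta_j=0$ and $b_{2j}=0$ for $j>g$. Then
$b_{2j}=\partial_1\zeta_j$ for all $j\geq1$ by Theorem \ref{jacobi} (ii).

\begin{prop}\label{zeta}
For each $j\geq1$ there is $Z_j\in A_{2j-1}$ such that
\[
(4j-2)\,\nu_{g+j-1}+2\,d\zeta_j+dZ_j\ \in\sum_{m<g+j-1}\C\,\nu_m.
\]
\end{prop}

\pf
We compute with Laurent series in $x^{-1}$ with coefficients in $A$ or $C^1$.
Put $h=a/b$ and
\[
Z=bh'=a'-\frac{ab'}{b}=\sum_{j\geq1}Z_jx^{g-j}.
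\]
This expression is homogeneous of degree $2g-1$, so $Z_j\in A_{2j-1}$. By
Lemma \ref{flows} and (\ref{det}),
\[
\partial_1b=-bh,\qquad
2\,\partial_1h=\frac{c}{b}-4x-\kappa+2h^2=\frac{f}{b^2}+h^2-4x-\kappa.
\]
Differentiating the second equation in $x$ we obtain
\begin{equation}
\partial_1Z=-bhh'+b\left(\frac12\Bigl(\frac{f}{b^2}\Bigr)'+hh'-2\right)
=f\Bigl(\frac1b\Bigr)'+\frac{f'}{2b}-2b.
\label{dZ}
\end{equation}

Let $\Omega=\sum_{m\geq0}\nu_mx^{-m-1}$. Since $r_{m1}$ is the coefficient of
$x^{-1}$ in $x^m/b(x)$, the coefficient of $du_1$ in $\Omega$ is $1/b(x)$. Let
$\phi_j$ be the coefficient of $x^{g-j}$ in
\[
f\Omega'+\frac12f'\Omega
=\sum_{i,m}\lambda_i\Bigl(\frac i2-m-1\Bigr)\nu_m\,x^{i-m-2}.
\]
The term with $i=2g+1$ has $m=g+j-1$, and the other terms have smaller $m$.
Thus
\begin{equation}
\phi_j+(4j-2)\,\nu_{g+j-1}\in\sum_{m<g+j-1}\C\,\nu_m.
\label{phi}
\end{equation}

By (\ref{dZ}) the coefficient of $du_1$ in $\phi_j$ is
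$\partial_1Z_j+2b_{2j}=\partial_1(Z_j+2\zeta_j)$. Therefore
\[
\phi_j-dZ_j-2\,d\zeta_j=\sum_{l=1}^gF_l\,du_l,\qquad F_l\in A,\quad F_1=0.
\]
The left hand side is closed, so $\partial_1F_l=\partial_lF_1=0$. By
Lemma \ref{const} all $F_l$ are constants. Hence this form is a linear
combination of $\nu_0,\dots,\nu_{g-1}$, and the proposition follows from
(\ref{phi}).
\qed
\vskip3mm

The forms $\nu_{g+j-1}$ and $dZ_j$ lie in $C^1_{2j-1}$, and the $\nu_m$ with
$m<g+j-1$ lie in $C^1_{2j-2}$. So Proposition \ref{zeta} proves (\ref{zdeg}).
Denoting by bars the classes in degree $2j-1$, it also gives
\begin{equation}
(2-4j)\,\bar\nu_{g+j-1}=2\,\overline{d\zeta_j}+d\bar Z_j
\quad\hbox{in $\gr C^1$}\qquad(j\geq1).
\label{grnu}
\end{equation}

\section{Proof of Theorem \ref{main}}
Let $M\dum$ be the image of $\evg$. Then $M$ is a graded $\D$-submodule of
$\gr A$.

The elements $\bar\nu_m$, $du_i$ and $\overline{d\zeta_j}$ of $\gr C^1$ are
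closed. For $m<g$ we have $\bar\nu_m=du_{g-m}$. For $m\geq g$, equation
(\ref{grnu}) and $2-4j\neq0$ show that $\bar\nu_m$ is cohomologous to a
multiple of $\overline{d\zeta_{m-g+1}}$, which is zero if $m\geq2g$. The
product of an exact form and a closed form is exact. Consequently every
$\bar\nu_{m_1}\wedge\cdots\wedge\bar\nu_{m_g}$ is cohomologous to a constant
multiple of some $\evg(1\otimes\mu_I\wedge\epsilon_J)$. By Lemma \ref{schur}
this means
\[
\bar\pi(B)\subset M+\sum_{l=1}^g\partial_l\gr A.
\]
Combining it with Proposition \ref{elim} and taking the part of degree $n$, we
get
\[
\gr_nA\subset M+\sum_{l=1}^g\partial_l\gr_{n-2l+1}A.
\]
Since $\gr_nA=0$ for $n<0$, induction on $n$ gives $\gr A=M$.
\qed

\section{Free Resolution and Linear Basis}
We now derive the consequences of Theorem \ref{main} which motivated the
conjecture. Define
\[
d:\D\otimes W^k\lar\D\otimes W^{k+1},\qquad
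d(P\otimes v)=\sum_{i=1}^g\partial_iP\otimes(\epsilon_i\wedge v).
\]
Two results of \cite{NS} are used, in this section only. The first is that the
complex $\D\otimes W^\bullet$, $0\leq\bullet\leq g$, is exact at
$\D\otimes W^k$ for $k<g$. The second is the character formula, which in terms
of Gaussian binomial coefficients reads
\begin{equation}
\ch(\gr A):=\sum_nq^n\dim\gr_nA
=\frac{\qbc{2g}{g}_{q^2}-q\qbc{2g}{g-1}_{q^2}}{\prod_{i=1}^g(1-q^{2i-1})}.
\label{char}
\end{equation}
The following deduction is also due to \cite{NS}, where it is conditional on
the conjecture.

\begin{cor}\label{resol}
For every $g$ the sequence
\[
0\lar\D\stackrel{d}{\lar}\D\otimes W^1\stackrel{d}{\lar}\cdots
\stackrel{d}{\lar}\D\otimes W^g\stackrel{\ev}{\lar}A\,\dum\lar0
\]
is exact. It remains exact if $A$ and $\ev$ are replaced by $\gr A$ and $\evg$.
\end{cor}

\pf
We have $\ev\circ d=0$ because products of the $du_i$ and $d\zeta_j$ are
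closed. By Theorem \ref{main} the cokernel $Q$ of the last $d$ maps onto
$\gr A\,\dum$. The multiplication by $\omega$ is injective on $\wedge^{k-2}V$
for $k\leq g$, so
\[
\ch Q=\ch\D\cdot\sum_{k=0}^g(-1)^{g-k}\ch W^k
=\ch\D\cdot\bigl(\ch\wedge^gV-\ch\wedge^{g-1}V\bigr).
\]
Here $\ch\wedge^gV=q^{-g^2}\qbc{2g}{g}_{q^2}$ and
$\ch\wedge^{g-1}V=q^{1-g^2}\qbc{2g}{g-1}_{q^2}$. Since $\deg\dum=-g^2$, formula
(\ref{char}) shows that $Q$ and $\gr A\,\dum$ have the same character. Hence
the graded sequence is exact. The filtrations are exhaustive and bounded below,
so the sequence for $A$ is exact too.
\qed
\vskip3mm

For $g=3$ we recover the basis found in \cite{N2}.

\begin{cor}\label{basis}
Let $g=3$, and write
$\partial^\alpha=\partial_1^{\alpha_1}\partial_2^{\alpha_2}\partial_3^{\alpha_3}$
for $\alpha\in\mathbb{Z}_{\geq0}^3$. The elements
\begin{align*}
&1,\qquad \partial^\alpha\log\sigma\quad(\alpha_1+\alpha_2+\alpha_3\geq2),\\
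&\partial^\alpha(12;12),\quad\partial^\alpha(12;13),\quad
\partial^\alpha(12;23)\qquad(\alpha_3=0),\\
&\partial^\alpha(13;13),\quad\partial^\alpha(13;23),\quad
\partial^\alpha(23;23),\quad\partial^\alpha(123;123)
\end{align*}
form a basis of $A$. Their classes, in the degrees given by (\ref{minor}) and
$\deg\partial_l=2l-1$, form a basis of $\gr A$.
\end{cor}

\pf
We have $(I;K)=(K;I)$, and $d(d\zeta_i\wedge d\zeta_j)=0$ gives the homogeneous
relation $\partial_3(12;ij)=\partial_2(13;ij)-\partial_1(23;ij)$. Using it
repeatedly we see from Theorem \ref{main} that the classes span $\gr A$. The
generating function of their degrees is
\[
\frac{1+q^{12}+q^{14}+q^{16}+q^{18}+(q^8+q^{10}+q^{12})(1-q^5)}
{(1-q)(1-q^3)(1-q^5)}-q-q^3-q^5,
\]
and clearing the denominator shows that it equals (\ref{char}) for $g=3$. So
the classes form a basis of $\gr A$, and the elements themselves form a basis
of $A$.
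\qed

\section{Concluding Remarks}
The differentials in Corollary \ref{resol} vanish modulo
$\partial_1,\dots,\partial_g$. Hence the resolution of $\gr A$ is minimal, and
\[
\gr A\Big/\sum_l\partial_l\gr A\ \simeq\ W^g\ \simeq\ A\Big/\sum_l\partial_lA
\]
as vector spaces. By the algebraic de Rham theorem the right hand side is
$H^g(J(X)\backslash\Theta,\C)$. Thus the description of this group in
\cite{N1}, on which the proof in \cite{N2} relies, becomes a consequence.

Our argument looks only at a generic point of $\Theta$, and only in
Lemma \ref{const}. This is why the growth of the singular locus with $g$ causes
no difficulty. For the same reason it gives no information on the pole
filtration, whose graded ring is shown in \cite{N2} not to be finitely
generated over $\D$ for $g=3$.

The proof of Proposition \ref{elim} uses nothing but the three properties
listed in Lemma \ref{lift}. It is natural to try it on the KdV hierarchy
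\cite{BBS,N3} and on the variants of the Mumford system studied in \cite{IY}.
We do not treat these cases here.

\begin{thebibliography}{99}

\bibitem{BBS}
O. Babelon, D. Bernard and F. A. Smirnov,
Null-vectors in integrable field theory,
{\it Comm. Math. Phys.} {\bf 186} (1997), 601--648.

\bibitem{BEL1}
V. M. Buchstaber, V. Z. Enolskii and D. V. Leykin,
Kleinian functions, hyperelliptic Jacobians and applications,
{\it Reviews in Math. and Math. Phys.} {\bf 10}, No. 2,
Gordon and Breach, London, 1997, 1--125.

\bibitem{BEL2}
V. M. Buchstaber, V. Z. Enolskii and D. V. Leykin,
Hyperelliptic Kleinian functions and applications,
arXiv:solv-int/9603005.

\bibitem{CN}
K. Cho and A. Nakayashiki,
Differential structure of abelian functions,
{\it Int. J. Math.} {\bf 19} (2008), 145--171.

\bibitem{IY}
R. Inoue and T. Yamazaki,
Cohomological study on variants of the Mumford system, and integrability of the
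Noumi--Yamada system, arXiv:math-ph/0501048.

\bibitem{M}
D. Mumford,
{\it Tata Lectures on Theta II}, Chapter IIIa, Birkh\"auser.

\bibitem{N1}
A. Nakayashiki,
On the cohomologies of theta divisors of hyperelliptic Jacobians,
{\it Contemporary Math.} {\bf 309} (2002), 177--183.

\bibitem{N2}
A. Nakayashiki,
On hyperelliptic abelian functions of genus 3, arXiv:0809.3303.

\bibitem{N3}
A. Nakayashiki,
On the space of KdV fields, arXiv:0904.0501.

\bibitem{NS}
A. Nakayashiki and F. A. Smirnov,
Cohomologies of affine hyperelliptic Jacobi varieties and integrable systems,
{\it Comm. Math. Phys.} {\bf 217} (2001), 623--652; arXiv:math-ph/0001017.

\end{thebibliography}
\end{document}
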